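# Sharp multilinear Rubio de Francia inequalities for rectangles and strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Vitturi proved an $\ell^r$ inequality for bilinear Fourier projections onto disjoint dyadic rectangles, for $r>2$ and $r'<p,q<r$. We show that for arbitrary disjoint rectangles it holds if and only if $r>2$ and $r'<p,q<\infty$. In the open case $r=2$ it fails for all exponents, even for smooth projections onto squares. The best constant for $N$ rectangles is then of order $\sqrt{\log N}$ if $2<p,q<\infty$, and of order $\log N$ if $p=q=2$. We prove the $m$-linear versions of these results. We also disprove the bilinear Rubio de Francia inequality for arbitrary strips, and show that $\sqrt{\log N}$ is the sharp constant for $N$ smooth strips in the local $L^2$ range.

## 1. Introduction

Write $e(t)=e^{2\pi it}$, $\sigma(D)f(x)=\int\sigma(\xi)\hat f(\xi)e(x\xi)\,d\xi$ and $\pi_I=1_I(D)$. Input functions are Schwartz throughout.

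Fix $m\ge2$. A *box* is a product $R=R_1\times\dots\times R_m$ of bounded intervals. A family of intervals or boxes is *disjoint* if the interiors of its members are pairwise disjoint. For a disjoint family $\mathcal R$ of boxes and $\vec f=(f_1,\dots,f_m)$, put
$$\pi_R\vec f=\prod_{j=1}^m\pi_{R_j}f_j,\qquad T_{r,\mathcal R}\vec f=\Big(\sum_{R\in\mathcal R}|\pi_R\vec f|^r\Big)^{1/r}.$$
We study the inequality
$$\|T_{r,\mathcal R}\vec f\|_s\le C\prod_{j=1}^m\|f_j\|_{p_j},\qquad \frac1s=\sum_{j=1}^m\frac1{p_j}.\tag{1}$$
When $m=2$ we write $p,q$ for $p_1,p_2$. In the *smooth version* of (1), the symbol $1_R$ of $\pi_R$ is replaced by the rescaling to $R$ of a fixed nonzero smooth function $\chi\ge0$ supported in $[-\frac12,\frac12]^m$.

The related problem for strips concerns the operators
$$B_\sigma(f,g)(x)=\iint\hat f(\xi)\hat g(\eta)\,\sigma(\xi-\eta)\,e(x(\xi+\eta))\,d\xi\,d\eta$$
and the inequality
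$$\Big\|\Big(\sum_{n=1}^N|B_{\sigma_n}(f,g)|^2\Big)^{1/2}\Big\|_s\le C\|f\|_p\|g\|_q,\qquad \frac1s=\frac1p+\frac1q,\tag{2}$$
where the $\sigma_n$ are supported in disjoint bounded intervals $\omega_n$.

### Previous results

To my knowledge the best previous results are the following, all for $m=2$.

* Benea and Bernicot [BB] proved the smooth version of (1) for squares when $r>2$, $p,q>r'$ and $s<r$. They asked whether $s<r$ is necessary, whether sharp cutoffs are allowed, and what happens at $r=2$.
* Bernicot and Vitturi proved (1) for $r>2$ and $r'<p,q<r$, first for dyadic squares [BV1] and then for dyadic rectangles [BV2]. In the same range, [BV2] treats well-separated rectangles, and smooth cutoffs on arbitrary rectangles. It lists as open the $L^2\times L^2\to L^1$ bound at $r=2$, and (2) for arbitrary intervals.
* Inequality (2) for equally spaced intervals of equal length goes back to Lacey [La] for smooth cutoffs and Bernicot [B1] for sharp cutoffs. For arbitrary intervals and smooth cutoffs, Bernicot [B2] recently proved (2) with $C\lesssim_\varepsilon N^\varepsilon$ in an $\varepsilon$-dependent neighbourhood of the local $L^2$ range. He conjectured this bound for all $2\le p,q<\infty$, possibly with no loss at all, and noted that the analogous problem for squares is unsolved.

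### New results

**Theorem 1.** *Let $0<r<\infty$ and $1\le p_j\le\infty$. Inequality (1) holds uniformly over all disjoint families of boxes if and only if*
$$r>2\quad\text{and}\quad r'<p_j<\infty\ \text{ for all }j.$$
*In this range the stronger bound $\|\sup_{\mathcal R}T_{r,\mathcal R}\vec f\|_s\lesssim\prod_j\|f_j\|_{p_j}$ holds, and so does its smooth version.*

This removes both the dyadic hypothesis and the restriction $p,q<r$ from the main theorem of [BV2]. The next theorem describes the endpoint $r=2$. For $N\ge2$, let $C_N$ be the best constant in (1) with $r=2$, over disjoint families of at most $N$ boxes.

**Theorem 2.**

*(a) If $2<p_j<\infty$ for all $j$, then $C_N\asymp(\log N)^{(m-1)/2}$.*

*(b) If $p_1=\dots=p_m=2$, then $C_N\asymp(\log N)^{m/2}$.*

*The lower bound in (a) holds for all $1\le p_j\le\infty$, even with $L^{s,\infty}$ in place of $L^s$. The upper bound in (b) holds for all $2\le p_j<\infty$. The lower bounds also hold for the smooth version, and for $m=2$ they are attained by dyadic squares.*

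Thus the $L^2\times L^2\to L^1$ bound asked about in [BV2] is false. The analogue of Bernicot's conjecture for squares, and even for rectangles, is true with a logarithmic loss and false without a loss.

**Theorem 3.** *Let $N\ge2$.*

*(a) Let $\omega_n=[\sqrt n,\sqrt{n+1}]$. Let $\sigma_n$ be $1_{\omega_n}$, or a fixed nonzero nonnegative bump rescaled to $\omega_n$. Then for all $1\le p,q\le\infty$ the constant in (2) is $\gtrsim\sqrt{\log N}$.*

*(b) Let $\omega_1,\dots,\omega_N$ be arbitrary disjoint bounded intervals. Let $\sigma_n\in C^\infty(\mathbb R)$ vanish outside $\omega_n$ and satisfy $|\sigma_n^{(i)}|\le|\omega_n|^{-i}$ for $0\le i\le8$. If $2<p,q<\infty$ and $s\le2$, then (2) holds with $C\lesssim_{p,q}\sqrt{\log N}$.*

Part (a) answers the question on arbitrary strips in the negative. Part (b) replaces the factor $N^\varepsilon$ of [B2] by the optimal one in the stated range.

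I do not determine the exact order of $C_N$ when some but not all $p_j$ equal $2$. I also prove no upper bound for strips with sharp cutoffs or with $s>2$.

## 2. Results used

Let $M$ be the uncentred Hardy–Littlewood maximal operator. Put
$$\mathcal Cf=\sup_I|\pi_If|,\qquad V_rf(x)=\sup_{\mathcal I}\Big(\sum_{I\in\mathcal I}|\pi_If(x)|^r\Big)^{1/r},$$
where $\mathcal I$ runs over finite disjoint families of bounded intervals. We use four known theorems.

**(V)** $V_r$ is bounded on $L^p$ for $r>2$ and $r'<p<\infty$ [OSTTW, Theorem 1.2].

**(R)** For disjoint intervals $I$ and $2\le p<\infty$, one has $\|(\sum_I|\pi_If|^2)^{1/2}\|_p\lesssim_p\|f\|_p$ [RdF]. By duality, if $1<s\le2$ and finitely many $u_i$ have spectra in disjoint intervals, then $\|\sum u_i\|_s\lesssim_s\|(\sum|u_i|^2)^{1/2}\|_s$.

**(C)** $M$ and $\mathcal C$ are bounded on $L^p(\ell^2)$ for $1<p<\infty$ ([FS] and [GMS] respectively).

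**(LP)** Let $0<s<\infty$ and $0<c<c'$. If finitely many Schwartz functions $v_k$ have spectra in $[c2^k,c'2^k]$, then
$$\Big\|\sum_kv_k\Big\|_s\lesssim_{s,c,c'}\Big\|\Big(\sum_k|v_k|^2\Big)^{1/2}\Big\|_s.$$
For $s>1$, which is all we need when $m=2$, this is classical Littlewood–Paley theory. For $s\le1$ it follows from the square function characterization of $H^s$ and Peetre's maximal inequality; see [Tr, §§1.6, 5.2].

## 3. A pointwise identity

**Proposition 4.** *For $1\le r<\infty$ and every $x$,*
$$\sup_{\mathcal R}T_{r,\mathcal R}\vec f(x)=\prod_{j=1}^mV_rf_j(x).$$

The proof uses the control function of a path of finite variation, a standard device in rough path theory [FV, Chapter 5].

*Proof.* Product families give "$\ge$". For the converse, fix $x$ and let
$$\Gamma_j(\xi)=\sup_{\mathcal I}\sum_{I\in\mathcal I}|\pi_If_j(x)|^r,$$
where now the intervals of $\mathcal I$ must lie in $(-\infty,\xi)$. Then $0\le\Gamma_j\le V_rf_j(x)^r\le\|\hat f_j\|_1^r$. Appending $(a,b)$ to a family in $(-\infty,a)$ gives
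$$|\pi_{(a,b)}f_j(x)|^r\le\Gamma_j(b)-\Gamma_j(a).$$

To a box $R$ with interior $\prod_j(a_j,b_j)$ associate $R^*=\prod_j(\Gamma_j(a_j),\Gamma_j(b_j))$. Then $|\pi_R\vec f(x)|^r\le|R^*|$. Two disjoint open boxes have disjoint sides in some coordinate, and each $\Gamma_j$ is nondecreasing. Hence the sets $R^*$, $R\in\mathcal R$, are disjoint. They lie in $\prod_j[0,V_rf_j(x)^r]$, so summing their volumes proves the claim. ∎

Proposition 4, (V) and Hölder's inequality prove sufficiency in Theorem 1, with the supremum inside the norm. For the smooth version, write
$$\chi(\xi)=\int_{[-1/2,1/2]^m}\partial_1\cdots\partial_m\chi(u)\prod_j1_{(u_j,1/2)}(\xi_j)\,du.$$
For fixed $u$, the indicator on the right rescales to that of a sub-box of each $R$. By Minkowski's inequality in $\ell^r$, the smooth operator is therefore pointwise at most $\|\partial_1\cdots\partial_m\chi\|_1\prod_jV_rf_j$.

## 4. Lower bounds

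Put $\kappa=1/(3m)$. Suppose that for each $j$ we have $\hat f_j(\xi)=c_je(-y_j\xi)$ on $R_j$, and $|x-y_j|\,|R_j|\le\kappa$. On $R$, the phase $2\pi\sum_j(x-y_j)\xi_j$ then stays within $\pi/3$ of its value at the centre. Therefore
$$|\pi_R\vec f(x)|\gtrsim|R|\prod_j|c_j|.\tag{3}$$
Since $\chi\ge0$, the same holds for the smooth projection.

Fix $\psi\in C_c^\infty((-1,2))$ with $\psi=1$ on $[0,1]$.

### 4.1. The lower bounds in Theorem 2

For a finite set $Y\subset\mathbb Z$, define a discrete chirp $f_Y$ by
$$\hat f_Y(\xi)=\sum_{y\in Y}\psi(\xi-3y)\,e(-y\xi).$$
Then $\hat f_Y(\xi)=e(-y\xi)$ on $E_y=[3y,3y+1]$. Also $|f_Y(x)|\le\sum_y|\check\psi(x-y)|$, so
$$\|f_Y\|_p\lesssim(\#Y)^{1/p}\qquad(1\le p\le\infty).$$
We take $f_1=\dots=f_m=f_Y$, so that $\prod_j\|f_j\|_{p_j}\lesssim(\#Y)^{1/s}$.

For an integer $d\ne0$, let $\delta(d)$ be the largest power of $2$ not exceeding $\kappa/(2|d|)$. If $Y\subset[0,L]$, each family below has $O(L^{2m})$ members. So it suffices to prove the bounds with $\log L$ in place of $\log N$, for large $L$.

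**Boxes.** Let $Y=\{1,\dots,L\}$. Consider the tuples $\vec y\in Y^m$ with $y_j\ne y_m$ for all $j<m$. For each, partition $\prod_jE_{y_j}$ into dyadic boxes with side lengths
$$\delta(y_1-y_m),\ \dots,\ \delta(y_{m-1}-y_m),\ 1.$$
If $|x-y_m|\le\kappa$, then (3) applies to all these boxes. Together they contribute $\gtrsim\prod_{j<m}\delta(y_j-y_m)$ to $T_{2,\mathcal R}\vec f(x)^2$. Summing over $y_1,\dots,y_{m-1}$ gives
$$T_{2,\mathcal R}\vec f(x)^2\gtrsim\Big(\sum_{y\in Y\setminus\{y_m\}}\frac1{|y-y_m|}\Big)^{m-1}\gtrsim(\log L)^{m-1}.$$
This holds on a set of measure $2\kappa L$. It proves the lower bound in (a) for all exponents, including the weak type assertion.

**Cubes.** For general $Y$ and each nonconstant $\vec y\in Y^m$, put $d(\vec y)=\max_jy_j-\min_jy_j$. Partition $\prod_jE_{y_j}$ into dyadic cubes of side $\delta(d(\vec y))$. By (3),
$$T_{2,\mathcal R}\vec f(x)^2\gtrsim\sum_{\vec y:\ \min y_j\le x<\max y_j}d(\vec y)^{-m}.\tag{4}$$

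First take $m=2$ and $Y=\{1,\dots,L\}$. If $L/3\le x\le2L/3$ and $1\le d\le L/4$, then at least $d$ pairs in (4) have $d(\vec y)=d$. The sum is thus $\gtrsim\log L$. So for $m=2$, dyadic squares already give the lower bound in (a).

For (b), let $m\ge2$ be arbitrary, let $L=4^n$, and take the Cantor set
$$Y=\Big\{\sum_{i=0}^{n-1}\epsilon_i4^i:\ \epsilon_i\in\{0,1\}\Big\}.$$
For $1\le k\le n$, fixing the digits $\epsilon_i$ with $i\ge k$ splits $Y$ into $2^{n-k}$ clusters of diameter less than $4^k$. Each cluster consists of two halves of $2^{k-1}$ points, separated by a gap of length at least $4^k/6$. All these gaps, for all $k$, are disjoint.

For $x$ in such a gap, keep in (4) the tuples with $y_1$ in the left half and $y_2,\dots,y_m$ in the right half. This gives $T_{2,\mathcal R}\vec f(x)^2\gtrsim2^{km}4^{-km}=2^{-km}$. Since $s=2/m$,
$$\|T_{2,\mathcal R}\vec f\|_s^s\gtrsim\sum_{k=1}^n2^{n-k}\,4^k\,2^{-k}=n\,\#Y.$$
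The constant in (1) is therefore $\gtrsim n^{m/2}$, which is the lower bound in (b).

### 4.2. Necessity in Theorem 1

If $r\le2$, then $T_{r,\mathcal R}\ge T_{2,\mathcal R}$, and §4.1 shows that no uniform bound holds.

Suppose next that some exponent, say $p_1$, is infinite. Take the single box $[0,1]^m$ and $f_2=\dots=f_m=\check\psi$. Let
$$\hat f_1(\xi)=\frac{\phi(\xi)-\phi(\xi/\varepsilon)}{\xi},$$
where $\phi\in C_c^\infty((-1,1))$ equals $1$ near $0$. Then $\|f_1\|_\infty\le\|f_1'\|_1\lesssim1$, while $\pi_{[0,1]}f_1(x)=\log(1/\varepsilon)+O(1+|x|)$. So (1) fails as $\varepsilon\to0$.

Finally, suppose that $r>2$, all $p_j$ are finite, and $p_1\le r'$. We adapt the Dirichlet kernel example of [OSTTW, §2]. Put $\eta_k=k2^{n+2}$ and
$$\hat f_1(\xi)=\psi(2^{-n}\xi),\qquad \hat f_j(\xi)=\sum_{k=1}^n2^{k/p_j-k}\,\psi\big(2^{-k}(\xi-\eta_k)\big)\quad(j\ge2).$$
Then $\|f_1\|_{p_1}\asymp2^{n/p_1'}$. For $j\ge2$,
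$$|f_j(x)|\lesssim\sum_{k=1}^n2^{k/p_j}(1+2^k|x|)^{-2}\lesssim\min\big(2^{n/p_j},|x|^{-1/p_j},|x|^{-2}\big),$$
so $\|f_j\|_{p_j}\lesssim n^{1/p_j}$.

Use the cubes $I\times[\eta_k,\eta_k+2^k]^{m-1}$, where $1\le k\le n$ and $I\subset[0,2^n]$ is dyadic of length $2^k$. For $\kappa2^{-k-1}<|x|\le\kappa2^{-k}$, estimate (3) and the inequality $1/r\ge1/p_1'$ give
$$T_{r,\mathcal R}\vec f(x)\gtrsim2^{(n-k)/r}\,2^{k/p_1'+k/s}\ge2^{n/p_1'}\,2^{k/s}.$$
Thus $\|T_{r,\mathcal R}\vec f\|_s\gtrsim2^{n/p_1'}n^{1/s}$, and the constant in (1) is $\gtrsim n^{1/p_1}$. This completes the proof of Theorem 1. ∎

### 4.3. Proof of Theorem 3(a)

Let $z=\varepsilon+i/2$ with $\varepsilon>0$, and let $\hat f(\xi)=e^{-2\pi z\xi^2}$. Then
$$\hat f(\xi)\hat f(\eta)=e^{-\pi z(\xi+\eta)^2}e^{-\pi z(\xi-\eta)^2}.$$
So $B_\sigma(f,f)(x)$ equals $\int\sigma(\tau)e^{-\pi z\tau^2}d\tau$ times a function of $x$ that does not depend on $\sigma$. Taking $\sigma=1$ identifies that function:
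$$B_\sigma(f,f)(x)=z^{1/2}f(x)^2\int\sigma(\tau)e^{-\pi z\tau^2}\,d\tau.$$
Since $|f|$ is a real Gaussian, scaling shows that $\|f^2\|_s/(\|f\|_p\|f\|_q)$ is a positive constant independent of $\varepsilon$. Letting $\varepsilon\to0$ in (2) gives
$$C^2\gtrsim\sum_{n=1}^N\Big|\int\sigma_n(\tau)e^{-\pi i\tau^2/2}\,d\tau\Big|^2.$$
On $\omega_n$ the phase varies by only $\pi/2$. Hence the $n$th integral has modulus $\gtrsim|\omega_n|\asymp n^{-1/2}$, and $C^2\gtrsim\log N$. ∎

## 5. Two lemmas

From now on $Q$ denotes a half-open dyadic interval with centre $c_Q$. Put
$$w_Q(x)=1+\frac{|x-c_Q|}{|Q|},\qquad H_f=M(|f|^2).$$
Note that $\|H_f\|_{p/2}\lesssim\|f\|_p^2$ for $p>2$. For a compact interval $K$, let
$$f[Q,K]=\sup\big\{|\langle f,\phi\rangle|:\ \phi\text{ Schwartz},\ \operatorname{supp}\hat\phi\subset K,\ |\phi|\le|Q|^{-1}w_Q^{-3}\big\}.$$

Suppose that $\sigma$ is smooth and supported in $K$, that $|K|\lesssim|Q|^{-1}$, and that $|\sigma^{(i)}|\lesssim|Q|^i$ for $i\le3$. Then $|\check\sigma(y-x)|\lesssim|Q|^{-1}w_Q(y)^3w_Q(x)^{-3}$, and so
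$$|\sigma(D)f(y)|\lesssim w_Q(y)^3\,f[Q,K]\qquad(y\in\mathbb R).\tag{5}$$

The first lemma is a form of the standard Bessel inequalities of time-frequency analysis; compare [LT], [BB].

**Lemma 5.** *Fix a dyadic interval $Q_0$.*

*(a) Let $(K_\alpha)$ be a family of compact intervals with $\sum_\alpha1_{K_\alpha}\le \Lambda$ almost everywhere, and let $t_\alpha$ be powers of $2$. Then*
$$\sum_\alpha\ \sum_{Q\subset Q_0,\ |Q|=t_\alpha}|Q|\,f[Q,K_\alpha]^2\lesssim \Lambda\,|Q_0|\inf_{Q_0}H_f.$$
*In particular, $f[Q,K]^2\lesssim\inf_QH_f$.*

*(b) Suppose that finitely many rectangles $Q_i\times K_i$ have the same area and that no two intersect. If $Q_i\subset Q_0$ and $f[Q_i,K_i]>\lambda>0$ for all $i$, then*
$$\lambda^2\sum_i|Q_i|\lesssim|Q_0|\inf_{Q_0}H_f.$$

*Proof.* Let $W(x)=1+\sqrt{-1}\,(x-c_{Q_0})/|Q_0|$ and $F=f/\overline W$. Then $\|F\|_2^2\lesssim|Q_0|\inf_{Q_0}H_f$. If $Q\subset Q_0$ and $\phi$ is admissible for $f[Q,K]$, then $\langle f,\phi\rangle=\langle F,W\phi\rangle$. Since $W$ is a polynomial, $W\phi$ still has spectrum in $K$. Moreover $|W\phi|\le2|Q|^{-1}w_Q^{-2}$.

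(a) In the pairing we may replace $F$ by $\pi_KF$. Cauchy–Schwarz then gives
$$|Q|\,f[Q,K]^2\lesssim\int|\pi_KF|^2w_Q^{-2}.$$
Summing over all $Q\subset Q_0$ of one length gives $O(\|\pi_KF\|_2^2)$. Now sum over $\alpha$ using Plancherel's theorem.

(b) Choose admissible $\phi_i$ with $\langle F,W\phi_i\rangle>\lambda$. Put $\Sigma=\sum_i|Q_i|$ and $u=\sum_i|Q_i|W\phi_i$, so that $\lambda\Sigma\le\|F\|_2\|u\|_2$. We have
$$\|u\|_2^2\lesssim\sum_i\sum_j\int w_{Q_i}^{-2}w_{Q_j}^{-2}\lesssim\sum_i\sum_j\int_{Q_j}w_{Q_i}^{-2},$$
where $j$ is restricted by $|Q_j|\le|Q_i|$ and $K_j\cap K_i\ne\emptyset$. Each such $K_j$ is at least as long as $K_i$, so it contains an endpoint of $K_i$. The intervals $Q_j$ belonging to one endpoint are disjoint. Hence $\|u\|_2^2\lesssim\Sigma$, and $\lambda^2\Sigma\lesssim\|F\|_2^2$. ∎

The second lemma is a version of Carleson's embedding theorem for many Carleson sequences at once.

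**Lemma 6.** *Let $H$ and $U_\gamma$ be nonnegative measurable functions, with $\gamma$ in a countable set. Let $b_{\gamma,Q}\ge0$ satisfy*
$$\sum_{Q\subset Q_0}b_{\gamma,Q}|Q|\le|Q_0|\inf_{Q_0}H\quad\text{for all }\gamma\text{ and all dyadic }Q_0.\tag{6}$$
*Then for $0<t<\infty$,*
$$\Big\|\sum_{\gamma,Q}b_{\gamma,Q}\big(\inf_QU_\gamma\big)1_Q\Big\|_t\lesssim_t\Big\|H\sum_\gamma U_\gamma\Big\|_t.$$

*Proof.* Call the function on the left $A$ and the one on the right $G$. By monotone convergence we may restrict to finitely many $\gamma$ and $Q$.

Let $t\ge1$. Given numbers $a_Q\ge0$, apply (6) to the maximal intervals $Q$ with $a_Q>u$, and integrate in $u$. This gives
$$\sum_Qb_{\gamma,Q}|Q|\,a_Q\le\int H(x)\sup_{Q\ni x}a_Q\,dx.$$
For $h\ge0$, take $a_Q=(\inf_QU_\gamma)|Q|^{-1}\int_Qh$ and sum over $\gamma$. We get $\int Ah\le\int G\,Mh$. Since $M$ is bounded on $L^{t'}$, duality proves the claim.

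Let $t<1$. Fix $\lambda>0$ and put $\Omega=\{G>\lambda\}$. Call $Q$ *good* if $|Q\cap\Omega|\le|Q|/2$. The union of the other intervals has measure at most $2|\Omega|$. A good interval satisfies $|Q|\inf_QH\le2\int_{Q\setminus\Omega}H$. Applying (6) to the maximal good intervals with $\inf_QU_\gamma>u$, we find
$$\sum_{Q\text{ good},\ \inf_QU_\gamma>u}b_{\gamma,Q}|Q|\le2\int_{\{U_\gamma>u\}\setminus\Omega}H.$$
Integrate in $u$ and sum over $\gamma$. The part of $A$ coming from good intervals thus has integral at most $2\int_{\{G\le\lambda\}}G$. Therefore
$$|\{A>\lambda\}|\le2|\{G>\lambda\}|+\frac2\lambda\int_{\{G\le\lambda\}}G.$$
Multiplying by $t\lambda^{t-1}$ and integrating in $\lambda$ finishes the proof. ∎

## 6. The upper bounds in Theorem 2

We may assume that the boxes are open and nonempty.

### 6.1. The bound $(\log N)^{m/2}$

This step is an argument of Rademacher–Menshov type. It is close to the one used by Lewko and Lewko [LL] for the square variation of Fourier series.

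**Lemma 7.** *Let $\mathcal I$ be a family of at most $N$ nonempty open intervals, not necessarily disjoint. There are a finite family $\mathcal J$ of intervals and a map $J:\mathcal I\to\mathcal J$ such that:*

* *$\mathcal J$ is a union of at most $1+\log_2N$ disjoint families;*
* *$I\subset J(I)$ for all $I$;*
* *intervals with the same image have a common point.*

*Proof.* Choose a set $X$ of at most $N$ points meeting every $I\in\mathcal I$. Generation $0$ of $\mathcal J$ is $\{\mathbb R\}$. Given $J$ in some generation, let $x_J\in X\cap J$ be a median of $X\cap J$. Put in the next generation those components of $J\setminus\{x_J\}$ that meet $X$. Each contains at most half the points of $X\cap J$, so there are at most $1+\log_2N$ generations. Each generation is a disjoint family.

Let $J(I)$ be the smallest member of $\mathcal J$ containing $I$. Then $x_{J(I)}\in I$, since otherwise $I$ would lie in a member of the next generation. ∎

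Apply the lemma to the $j$th sides of the boxes. This gives families $\mathcal J_j$ and intervals $J_j(R)\supset R_j$. Put
$$G_j=\sum_{J\in\mathcal J_j}(M\mathcal C\pi_Jf_j)^2.$$
Apply (C) and (R) to each generation, and then the triangle inequality in $L^{p_j/2}$. For $2\le p_j<\infty$ we obtain
$$\|G_j\|_{p_j/2}\lesssim\log N\,\|f_j\|_{p_j}^2.\tag{7}$$

Two boxes with the same tuple $(J_1(R),\dots,J_m(R))$ would have a common point, so the tuple determines $R$. Also $|\pi_{R_j}f_j|\le\mathcal C\pi_{J_j(R)}f_j$. Hence $(T_{2,\mathcal R}\vec f)^2\le\prod_jG_j$ almost everywhere. Hölder's inequality now gives $C_N\lesssim(\log N)^{m/2}$ whenever $2\le p_j<\infty$ for all $j$.

### 6.2. Saving one logarithm

Assume now that $2<p_j<\infty$ for all $j$. We split each box into pieces on which one factor has a smooth cutoff at the largest frequency scale. For that factor, Lemmas 5 and 6 will replace $G_j$ by $H_{f_j}$.

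**Step 1: reduction to one corner.** Fix a smooth nonincreasing function $\theta$ with $\theta=1$ on $(-\infty,\frac13]$, $\theta=0$ on $[\frac23,\infty)$, and $\theta(t)+\theta(1-t)=1$. For $I=(a,b)$,
$$1_I(\xi)=1_{\xi>a}\,\theta\Big(\frac{\xi-a}{|I|}\Big)+1_{\xi<b}\,\theta\Big(\frac{b-\xi}{|I|}\Big).$$
This splits $\pi_R\vec f$ into $2^m$ terms. Replacing $f_j$ by $\overline{f_j}$ and every $R_j$ by $-R_j$ interchanges the moduli of the two terms in coordinate $j$. It also preserves disjointness and norms. So it suffices to bound $(\sum_R|v_R|^2)^{1/2}$, where
$$v_R=\prod_j\sigma_{R,j}(D)f_j,\qquad \sigma_{R,j}(\xi)=1_{\xi>a_{R,j}}\,\theta\Big(\frac{\xi-a_{R,j}}{|R_j|}\Big),$$
and $a_{R,j}$ is the left endpoint of $R_j$.

**Step 2: a paraproduct at the corner.** For $k\in\mathbb Z$, put
$$\sigma^k_{R,j}(\xi)=\sigma_{R,j}(\xi)\,\theta\big(2^{-k}(\xi-a_{R,j})\big),\qquad \rho^k_{R,j}=\sigma^k_{R,j}-\sigma^{k-1}_{R,j}.$$
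The symbol $\rho^k_{R,j}$ vanishes unless $2^k<4|R_j|$. In that case it is smooth, its $l$th derivative is $O_l(2^{-kl})$, and it is supported in
$$K^k_{R,j}=a_{R,j}+\big[2^k/6,\ \min(2^k,|R_j|)\big]\subset\overline{R_j}.$$
For fixed $R$ and $j$, each point lies in at most three of these intervals.

We have $\sigma^k_{R,j}=\sigma_{R,j}$ for large $k$, and $\sigma^k_{R,j}(D)f_j\to0$ uniformly as $k\to-\infty$. Telescoping gives $v_R=\sum_{i=1}^m\sum_kv_{R,i,k}$, where
$$v_{R,i,k}=\Big(\prod_{j<i}\sigma^{k-1}_{R,j}(D)f_j\Big)\cdot\rho^k_{R,i}(D)f_i\cdot\Big(\prod_{j>i}\sigma^k_{R,j}(D)f_j\Big).$$
This is a Schwartz function with spectrum in $a_R+[2^k/6,\,m2^k]$, where $a_R=\sum_ja_{R,j}$.

Fix $i$, and let $\epsilon_R$ be independent random signs. Apply (LP) to the functions $\sum_R\epsilon_R\,e(-a_Rx)\,v_{R,i,k}(x)$, for $k$ in a finite range. Take the expectation of the $s$th power. Use Khintchine's inequality on the left and its Hilbert space version on the right. Fatou's lemma then removes the restriction on $k$, and we get
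$$\Big\|\Big(\sum_R\Big|\sum_kv_{R,i,k}\Big|^2\Big)^{1/2}\Big\|_s^2\lesssim\Big\|\sum_{R,k}|v_{R,i,k}|^2\Big\|_{s/2}.\tag{8}$$

**Step 3: summation.** Let $|Q|=2^{-k}$. By (5),
$$\sup_Q|\rho^k_{R,i}(D)f_i|\lesssim f_i[Q,K^k_{R,i}].$$

Let $u$ be the factor of $v_{R,i,k}$ with an index $j\ne i$. Its symbol takes values in $[0,1]$, and the superlevel sets of the symbol are subintervals of $R_j$. So $u$ is an average of projections of $f_j$ onto subintervals of $R_j$, and $|u|\le\mathcal C\pi_{J_j(R)}f_j$.

The spectrum of $u$ lies in an interval of length $2^k$. Hence $u=u*\phi$ for some $\phi$ with $|\phi(x)|\lesssim2^k(1+2^k|x|)^{-2}$. It follows that
$$\sup_Q|u|\lesssim\inf_QMu\le\inf_QM\mathcal C\pi_{J_j(R)}f_j.$$

For $\gamma=(J_j)_{j\ne i}\in\prod_{j\ne i}\mathcal J_j$, let $\mathcal R_\gamma$ consist of the boxes with $J_j(R)=J_j$ for all $j\ne i$. Define
$$U_\gamma=\prod_{j\ne i}(M\mathcal C\pi_{J_j}f_j)^2,\qquad b_{\gamma,Q}=\sum_{R\in\mathcal R_\gamma,\ 2^k<4|R_i|}f_i[Q,K^k_{R,i}]^2\quad(|Q|=2^{-k}).$$
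The preceding estimates give
$$\sum_{R,k}|v_{R,i,k}|^2\lesssim\sum_{\gamma,Q}b_{\gamma,Q}\big(\inf_QU_\gamma\big)1_Q.$$

For each $j\ne i$, the $j$th sides of the boxes in $\mathcal R_\gamma$ have a common point. Their $i$th sides must therefore be disjoint. So the intervals $K^k_{R,i}$, with $R\in\mathcal R_\gamma$ and $k$ varying, overlap at most three times almost everywhere. Lemma 5(a) gives (6) with $H$ a constant multiple of $H_{f_i}$.

Since $\sum_\gamma U_\gamma=\prod_{j\ne i}G_j$, Lemma 6, Hölder's inequality and (7) yield
$$\Big\|\sum_{R,k}|v_{R,i,k}|^2\Big\|_{s/2}\lesssim\Big\|H_{f_i}\prod_{j\ne i}G_j\Big\|_{s/2}\lesssim(\log N)^{m-1}\prod_{j=1}^m\|f_j\|_{p_j}^2.$$
Combining this with (8) and summing over $i$ completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3(b)

A strip contains infinitely many rectangles, so Theorem 2 does not apply directly. We replace Lemma 7 by a selection of columns, as in [BB] and [B2]. Note that $1<s\le2$. By density we may assume that $\hat f,\hat g\in C_c^\infty$ and $f\ne0$.

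**Step 1: separating the strips.** As in [B2], take a smooth Whitney partition of unity on the interior of $\omega_n$. For each $h\ge0$ it has $O(1)$ pieces whose length and distance to $\partial\omega_n$ are comparable to $2^{-h}|\omega_n|$. All derivatives of $\sigma_n$ vanish on $\partial\omega_n$. So on those pieces Taylor's formula gives
$$|\sigma_n^{(i)}|\lesssim2^{-8h}\,(2^{-h}|\omega_n|)^{-i}\qquad(i\le8).$$
The factors $2^{-8h}$ are summable. By the triangle inequality, we may therefore assume that there are numbers $c_n$ and powers of two $\ell_n$ such that:

* $\sigma_n$ is supported in $[c_n-\ell_n,c_n+\ell_n]$, and $|\sigma_n^{(i)}|\lesssim\ell_n^{-i}$ for $i\le8$;
* $[c_n-4\ell_n,c_n+4\ell_n]$ lies in the interior of $\omega_n$.

**Step 2: cutting strips into rectangles.** Choose a smooth $\beta$ supported in $[-1,1]$ with $\sum_k\beta(\cdot-k)=1$. Choose a smooth $\tilde\beta$ supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. For $\alpha=(n,k)$, put
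$$f_\alpha=\beta\Big(\frac D{\ell_n}-k\Big)f,\qquad g_\alpha=\tilde\beta\Big(\frac{D+c_n}{\ell_n}-k\Big)g,\qquad B_\alpha=B_{\sigma_n}(f_\alpha,g_\alpha).$$
Then $B_{\sigma_n}(f,g)=\sum_kB_{(n,k)}$, with finitely many nonzero terms. The two cutoffs are supported in
$$K_\alpha=k\ell_n+[-\ell_n,\ell_n],\qquad K'_\alpha=k\ell_n-c_n+[-3\ell_n,3\ell_n].$$
The rectangle $K_\alpha\times K'_\alpha$ lies in the strip $|\xi-\eta-c_n|\le4\ell_n$. Consequently:

(i) each point of $\mathbb R^2$ lies in at most $3$ of the rectangles $K_\alpha\times K'_\alpha$;

(ii) each point of $\mathbb R$ lies in at most $7N$ of the intervals $K'_\alpha$.

The spectrum of $B_\alpha$ lies in $2k\ell_n-c_n+[-4\ell_n,4\ell_n]$. For fixed $n$, and $k$ in one residue class modulo $5$, these intervals are disjoint. Multiply each $B_{(n,k)}$ by a modulation depending on $n$, chosen to move the spectra for different $n$ apart, and by a random sign $\epsilon_n$. The dual form of (R) and Khintchine's inequality give
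$$\Big\|\Big(\sum_n|B_{\sigma_n}(f,g)|^2\Big)^{1/2}\Big\|_s^2\lesssim\Big\|\sum_\alpha|B_\alpha|^2\Big\|_{s/2}.$$

Call $P=(\alpha,Q)$ a *tile* if $\alpha=(n,k)$ and $|Q|=1/\ell_n$. Write
$$Q_P=Q,\qquad K_P=K_\alpha,\qquad a_P=f[Q,K_\alpha]^2,\qquad a'_P=g[Q,K'_\alpha]^2.$$
We have
$$B_\alpha(x)=\int\check\sigma_n(t)f_\alpha(x-t)g_\alpha(x+t)\,dt,\qquad|\check\sigma_n(t)|\lesssim\ell_n(1+\ell_n|t|)^{-8}.$$
By (5), $|B_\alpha|^2\lesssim a_Pa'_P$ on $Q_P$. So it suffices to prove, for every finite set of tiles,
$$\Big\|\sum_Pa_Pa'_P1_{Q_P}\Big\|_{s/2}\lesssim\log N\,\|f\|_p^2\|g\|_q^2.\tag{9}$$

**Step 3: small tiles.** Call $P$ *small* if $a_P\le N^{-1}\inf_{Q_P}H_f$. By (ii) and Lemma 5(a), the numbers $b_Q=\sum_{P:\,Q_P=Q}a'_P$ satisfy (6) with $H$ a constant multiple of $NH_g$. Apply Lemma 6 with the single function $U_\gamma=H_f/N$. It shows that the small tiles contribute
$$\lesssim\|H_fH_g\|_{s/2}\lesssim\|f\|_p^2\|g\|_q^2$$
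to the left side of (9).

**Step 4: columns.** Sort the remaining tiles into classes $\mathcal P_{\mu,\nu}$, with $\mu,\nu\in\mathbb Z$, defined by
$$2^\mu<a_P\le2^{\mu+1},\qquad 2^\nu\le\inf_{Q_P}H_f<2^{\nu+1}.$$
These tiles satisfy $N^{-1}\inf_{Q_P}H_f<a_P\lesssim\inf_{Q_P}H_f$. Hence, for each $\nu$, only $O(\log N)$ classes are nonempty.

Go through each class in order of nonincreasing $|Q_P|$. Declare $P$ a *top* if $Q_P\times K_P$ does not meet the corresponding rectangle of any earlier top of that class. Let $\mathcal T_{\mu,\nu}$ be the set of tops.

Assign each $P\in\mathcal P_{\mu,\nu}$ to a top $\tau\in\mathcal T_{\mu,\nu}$ such that $|Q_\tau|\ge|Q_P|$ and $Q_\tau\times K_\tau$ meets $Q_P\times K_P$. Then $Q_P\subset Q_\tau$, and $K_P$ contains an endpoint of $K_\tau$. By (i), as $\alpha$ runs over the distinct indices of the tiles assigned to $\tau$, the intervals $K'_\alpha$ overlap at most $6$ times.

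Let $b_{\tau,Q}$ be the sum of $a'_P$ over the tiles $P$ assigned to $\tau$ with $Q_P=Q$. By Lemma 5(a), these numbers satisfy (6) with $H$ a constant multiple of $H_g$. Apply Lemma 6 with $U_\tau=2^{\mu+1}1_{Q_\tau}$. The remaining tiles contribute
$$\lesssim\|H_gU\|_{s/2}\lesssim\|g\|_q^2\,\|U\|_{p/2},\qquad\text{where }\ U=\sum_{\mu,\nu}\ \sum_{\tau\in\mathcal T_{\mu,\nu}}2^\mu1_{Q_\tau}.$$

**Step 5: counting the tops.** For each nonempty class, put $\gamma=(\mu,\nu)$ and
$$b_{\gamma,Q}=2^{\mu-\nu}\,\#\{\tau\in\mathcal T_{\mu,\nu}:Q_\tau=Q\},\qquad U_\gamma=2^\nu1_{\{H_f\ge2^\nu\}}.$$
Then $U=\sum_{\gamma,Q}b_{\gamma,Q}(\inf_QU_\gamma)1_Q$.

We check (6) with $H$ constant. Given $Q_0$, let $Q_1$ be maximal among the intervals $Q_\tau\subset Q_0$ with $\tau\in\mathcal T_{\mu,\nu}$. The rectangles $Q_\tau\times K_\tau$ of this class do not intersect, and all have area $2$. So Lemma 5(b) gives
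$$2^\mu\sum_{\tau\in\mathcal T_{\mu,\nu}:\ Q_\tau\subset Q_1}|Q_\tau|\lesssim|Q_1|\inf_{Q_1}H_f\le2^{\nu+1}|Q_1|.$$
Summing over the disjoint intervals $Q_1$ proves (6).

For each $\nu$ there are $O(\log N)$ values of $\mu$, so $\sum_\gamma U_\gamma\lesssim(\log N)H_f$. Lemma 6 now gives
$$\|U\|_{p/2}\lesssim\log N\,\|H_f\|_{p/2}\lesssim\log N\,\|f\|_p^2.$$
This proves (9), and with it Theorem 3(b). ∎
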